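# The menu complexity of a single-minded buyer: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devanur, Goldner, Saxena, Schvartzman and Weinberg proved that optimal menus for three partially ordered items can be arbitrarily large but can always be taken finite. We show that four items can force an infinite menu, and that a countable menu suffices for any number of items. We determine exactly which partial orders have bounded, finite, or countably infinite menu complexity. We also prove that the worst-case menu complexity of multi-unit pricing is countably infinite. For $(1-\varepsilon)$-optimal revenue, we prove the tight bound $\Theta(\varepsilon^{-1/2})$ for the three-item order. Over all fixed orders we prove an $O(1/\varepsilon)$ bound whose exponent cannot be improved.

## 1. Introduction

A seller faces one buyer whose private type $(i,v)$ is drawn from a known distribution. Here $i$ is one of $m$ classes and $v\in[0,H]$.

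* In the **single-minded** setting, the classes are the items of a finite poset $P$. Type $(G,v)$ has value $v$ for any item $G'\succeq G$, and value $0$ otherwise. Bundles ordered by inclusion are the main example.
* In **multi-unit pricing** [DHP], the classes are positive integer demands. Type $(d,v)$ values $n$ units at $v\min(n,d)/d$.

A mechanism assigns each type a lottery and a nonnegative payment, subject to incentive compatibility and individual rationality. Its *menu size* is the number of distinct non-null (lottery, payment) pairs it uses.

### Previous results

For a chain (the FedEx problem), optimal menus of size at most $2^m-1$ exist [FGKK], and this is tight [SSW]. For a $(1-\varepsilon)$-approximation on a chain, $O(m^2/\varepsilon)$ entries suffice, and $\Omega(m^2)$ can be needed when $\varepsilon$ is of order $m^{-2}$ [SSW].

The best results I know of beyond chains are those of [DGSSW]:

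* The FedEx solution extends to orders in which each element has at most one upper cover.
* For the three-item order $C\prec A,B$, menu complexity is unbounded but finite.
* For multi-unit pricing, menu complexity is unbounded. No upper bound is given.
* For three items with piecewise linear "coordinated valuations", menu complexity is at most countable, and this is tight.

That paper poses two open problems: general upper bounds in these three settings, and lower bounds for approximately optimal mechanisms. Infinite menus are known to be necessary for full-dimensional type spaces [DDT, LNP], but those results do not cover the present settings.

### New results

Call a pair $\{A,B\}\subseteq P$ a **conflict** if $A$ and $B$ are incomparable and have a common lower bound. We say that $P$ has

* **type I** if it has no conflict;
* **type II** if it has a conflict, every conflict consists of maximal elements, and distinct conflicts are disjoint;
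* **type III** otherwise.

**Theorem 1 (classification).**

1. For type I, every instance has an optimal menu of size at most $2^m-1$.
2. For type II, every instance has a finite optimal menu, but there is no bound depending only on $P$.
3. For type III, every instance has an optimal menu that is at most countable. Some instance, with bounded densities on $[1,6]$, has no finite optimal menu.

Part 1, the unboundedness in part 2, and the three-item case of part 2 come from [FGKK, DGSSW]. The rest is new. The bundles $\{1\},\{1,2\},\{1,3\},\{1,2,3\}$ form an order of type III. So three goods and four bundles already force an infinite menu, and four bundles is the minimum.

**Theorem 2 (other settings).** Multi-unit pricing always has an optimal menu that is at most countable. With demands $\{1,2,3\}$, an infinite menu can be necessary. The countable upper bound also holds for piecewise linear coordinated valuations with any number of items.

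Let $N_P(\varepsilon)$ be the supremum, over all instances on $P$, of the least menu size that earns a $1-\varepsilon$ fraction of the optimal revenue.

**Theorem 3 (approximation).** As $\varepsilon\to0$, with implied constants depending on the order:

1. Every $P$ satisfies $N_P(\varepsilon)\le m\lceil m^2/\varepsilon\rceil$.
2. Every $P$ with a conflict satisfies $N_P(\varepsilon)=\Omega(\varepsilon^{-1/2})$. For type II, $N_P(\varepsilon)=\Theta(\varepsilon^{-1/2})$.
3. For each $r\ge1$ there is an order $P_r$ on $4r-1$ items with $N_{P_r}(\varepsilon)=\Omega(\varepsilon^{-1+2^{-r}})$.

The upper bounds allow arbitrary distributions, including atoms. The proofs are self-contained.

## 2. Mechanisms as price measures

We use the standard representation by random prices [RZ]. For a finite signed measure $\mu$ on $[0,H]$, put
$$u_\mu(v)=\int (v-p)_+\,d\mu(p)\qquad(v\in\mathbb R),$$
so that $u_\mu''=\mu$. A *profile* is a tuple $(\mu_i)$ of probability measures on $[0,H]$, and we write $u_i=u_{\mu_i}$. A profile is *feasible* if
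$$s_{ij}(v):=u_i(v)-u_j(g_{ij}(v))\ge0\quad\text{for all }i,j\text{ and }v\in[0,H].\tag{1}$$
Its revenue is
$$\operatorname{Rev}(\mu)=\sum_i\int R_i\,d\mu_i,\qquad R_i(p)=p\Pr[\text{class }i,\ v\ge p].$$

Here $g_{ij}(v)$ is the value of type $(i,v)$ for the outcome that class $j$ wants. In our two main settings, $g_{ij}(v)=\lambda_{ij}v$:

* single-minded: $\lambda_{ij}=1$ if $i\preceq j$, and $\lambda_{ij}=0$ otherwise;
* multi-unit: $\lambda_{ij}=\min(1,j/i)$.

Coordinated valuations, as formulated in [DGSSW], give the same program with nonlinear $g_{ij}$.

**Lemma 4.** A feasible profile yields a mechanism with the same revenue and menu size at most $\sum_i|\operatorname{supp}\mu_i|$. Conversely, a mechanism yields a feasible profile with at least its revenue. If the mechanism has finite menu size $N$, each $\mu_i$ is supported on at most $N+1$ points.

*Proof.* Given a profile, give type $(i,v)$ its desired outcome with probability $\mu_i([0,v])$ and charge $\int_{[0,v]}p\,d\mu_i$. Its utility is $u_i(v)$, while reporting class $j$ gives at most $u_j(g_{ij}(v))$. Each non-null entry is determined by $i$ and the largest support point not exceeding $v$. Fubini's theorem gives the revenue.

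Conversely, the utility function of class $i$ in a mechanism is convex, has slopes in $[0,1]$, and vanishes at $0$. It therefore equals $u_{\mu_i}$ on $[0,H]$ for a probability measure $\mu_i$, with any spare mass placed at $H$. Type $(i,v)$ pays at most $v\mu_i([0,v])-u_i(v)=\int_{[0,v]}p\,d\mu_i$. It values the lottery assigned to $(j,g_{ij}(v))$ at least as much as that type does, which gives (1). Finally, $N$ entries create at most $N$ kinks in $[0,H)$. ∎

The feasible set is nonempty, convex and weakly compact, and revenue is affine and upper semicontinuous. Hence the optimum $\mathrm{OPT}$ is attained at an extreme point.

We use two further elementary facts.

* A finite maximum of functions $u_\mu$, for probability measures on $[a,b]$, is again such a function.
* **Two-atom principle.** Among measures on $[a,b]$ with given mass and first moment, the integral of a bounded upper semicontinuous function is maximized by a measure with at most two atoms. Indeed, a measure with three support points splits into three disjoint nonzero pieces. These can be rescaled in two opposite ways while preserving both moments, so the measure is not extreme.

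## 3. Countable menus always suffice

**Theorem 5.** Suppose each $g_{ij}:[0,H]\to[0,H]$ is continuous, nondecreasing, and affine near all but countably many points. Then at every extreme point of the feasible set, all supports $\operatorname{supp}\mu_i$ are countable.

By Lemma 4, this proves all the countable upper bounds in Theorems 1 and 2. The proof is a perturbation argument in the spirit of [KMS, AU]. In those papers one function varies between fixed bounds. Here all functions must move together, and we synchronize them by utility level.

*Proof.* Let $\mu$ be feasible, and suppose $\operatorname{supp}\mu_1$ is uncountable. We show that $\mu$ is not extreme.

**Choosing levels.** For $y>0$, let $x_i(y)>0$ be the unique real solution of $u_i(x)=y$. Each $x_i$ is continuous and strictly increasing. The constraints that are tight at level $y$ form the set
$$E(y)=\{(i,j):x_i(y)\le H,\ g_{ij}(x_i(y))=x_j(y)\}.$$
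For each pair, $\{y:(i,j)\in E(y)\}$ is closed in $(0,\infty)$.

Uncountably many $y$ satisfy $x_1(y)\in\operatorname{supp}\mu_1$. Discard the countably many for which some $x_i(y)$ equals $H$, is an atom of $\mu_i$, or is a point near which some $g_{ij}$ is not affine. Among the remaining levels there is an uncountable set $Y$ on which $E(y)$ equals a fixed set $E$.

Choose $y^*\in Y$ that is an accumulation point of $Y$. Take a compact interval $J\subset(0,\infty)$ with $y^*$ in its interior, small enough that:

* $E(y)\subseteq E$ for all $y\in J$;
* for $(i,j)\in E$, we have $x_i(J)\subset(0,H)$, and $g_{ij}$ is affine on a neighbourhood of $x_i(J)$.

Put $N=2m+1$. Choose $y_0<\dots<y_N$ in $Y\cap J$ with a further point of $Y$ between each consecutive pair. Let $I_{ik}=(x_i(y_{k-1}),x_i(y_k))$. Then $\mu_1(I_{1k})>0$ for every $k$.

**The perturbation.** Since $N>2m$, there is a nonzero $c\in\mathbb R^N$ for which every signed measure
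$$\eta_i=\sum_{k=1}^N c_k\,\mu_i|_{I_{ik}}$$
has zero mass and zero first moment. We have $\eta_1\ne0$, and $\mu\pm t\eta$ are profiles for small $t>0$.

The function $h_i=u_{\eta_i}$ vanishes outside $(x_i(y_0),x_i(y_N))$. Put $r_{ij}=h_i-h_j\circ g_{ij}$. It remains to prove $s_{ij}\pm t\,r_{ij}\ge0$ for small $t$.

Suppose $(i,j)\notin E$. Then $r_{ij}$ vanishes off the compact set
$$\{v\in[0,H]:u_i(v)\in J\text{ or }u_j(g_{ij}(v))\in J\}.$$
On this set $s_{ij}>0$, since a zero would put $(i,j)$ in $E(y)$ for some $y\in J$. So small $t$ works.

Suppose $(i,j)\in E$. Then $g_{ij}$ maps $I_{ik}$ affinely onto $I_{jk}$, so $r_{ij}-c_ks_{ij}$ is affine on $I_{ik}$. Since $g_{ij}$ is monotone, $r_{ij}$ vanishes outside $(x_i(y_0),x_i(y_N))$.

Because atoms were discarded, $r_{ij}$ and $s_{ij}$ are differentiable at each $x_i(y_k)$. These points are interior zeros of the nonnegative function $s_{ij}$, so $s_{ij}=s_{ij}'=0$ there. By induction on $k$, the affine function $r_{ij}-c_ks_{ij}$ has zero value and slope at the left end of $I_{ik}$, and hence vanishes on $I_{ik}$. Therefore
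$$s_{ij}\pm t\,r_{ij}=(1\pm tc_k)s_{ij}\ge0$$
on $I_{ik}$ for small $t$. ∎

## 4. Designing instances

In this section $g_{ij}(v)=\lambda_{ij}v$ with $\lambda_{ij}\in[0,1]$. The next lemma is a quantitative form of the "Master Theorem" of [DGSSW], which builds on [SSW].

Fix $K>1$ and nonempty closed sets $Z_i\subseteq[1,K]$. Put
$$\tau_i(p)=\min\{1,\operatorname{dist}(\log p,\log Z_i)\},\qquad \tau_i(0)=1.$$

**Lemma 6.** Let $\alpha_{ij}$ be nonnegative measures on $[1,K]$ with $\sum_{i,j}\int v\,d\alpha_{ij}\le1/8$. There are an instance with $H=2K$ and bounded densities on $[1,2K]$, a constant $S>0$, and functions $\ell_i\ge\tau_i/4$ vanishing on $Z_i$, such that every profile satisfies
$$S\operatorname{Rev}(\mu)=m-\Delta(\mu),\qquad
\Delta(\mu):=\sum_i\int\ell_i\,d\mu_i+\sum_{i,j}\int s_{ij}\,d\alpha_{ij}.$$

*Proof.* Define
$$\phi_i(p)=\sum_j\int(v-p)_+\,d\alpha_{ij}(v)-\sum_j\int(\lambda_{ji}v-p)_+\,d\alpha_{ji}(v).$$
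Then $\sum_i\int\phi_i\,d\mu_i=\sum_{i,j}\int s_{ij}\,d\alpha_{ij}$. Also $|\phi_i|\le1/8$, $\phi_i=0$ on $[K,2K]$, and $|\phi_i'(p)|\le1/(8\max(1,p))$ almost everywhere.

Set $\rho_i=1-\tau_i/4-\phi_i$ on $[1,K]$. Extend it by $\rho_i(p)=p\rho_i(1)$ on $[0,1]$ and by $\rho_i(p)=(2-p/K)\rho_i(K)$ on $[K,2K]$.

On $[1,K]$ we have $\rho_i\ge5/8$ and, almost everywhere, $p\rho_i'\le3/8$. Thus $\rho_i(p)/p$ is Lipschitz and nonincreasing, is constant on $(0,1]$, and vanishes at $2K$. With $S=\sum_i\rho_i(1)$, the formula
$$\Pr[\text{class }i,\ v\ge p]=\rho_i(p)/(Sp)$$
defines an instance with $R_i=\rho_i/S$. The claimed identity holds with $\ell_i=1-\rho_i-\phi_i$.

On $[1,K]$ we have $\ell_i=\tau_i/4$. For $p<1$,
$$\ell_i(p)-\ell_i(1)\ge\tfrac12(1-p)\ge\tfrac14\min\{1,\log(1/p)\}\ge\tfrac14(\tau_i(p)-\tau_i(1)).$$
For $p>K$,
$$\ell_i(p)-\ell_i(K)\ge\tfrac58(p/K-1)\ge\tfrac14(\tau_i(p)-\tau_i(K)).\qquad∎$$

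**Corollary 7.** Let $\mu^*$ be a profile supported in $[1,K]$ and feasible for $H=2K$. List countably many triples $(i,j,v)$, with $v\in[1,K]$, at which (1) is tight for $\mu^*$. Then in some instance with bounded densities on $[1,2K]$, every optimal profile is tight at all listed triples and satisfies $\operatorname{supp}\mu_i\subseteq\operatorname{supp}\mu_i^*$ for all $i$.

*Proof.* Take $Z_i=\operatorname{supp}\mu_i^*$, and put sufficiently small positive atoms of $\alpha$ at the listed triples. Then $\Delta\ge0$ on feasible profiles and $\Delta(\mu^*)=0$. So every term of $\Delta$ vanishes at every optimum. ∎

## 5. Instances that require infinite menus

We use interleaved prices, as in [DGSSW]. With three items, an infinite interleaving collapses to one common price at its limit point. One further constraint prevents this collapse.

For $n\ge0$ let $z_n=2+2^{-n}$ and $y_n=2+\frac35\,2^{-n}$. Define
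$$\nu_e=\frac32\sum_{n=2,4,\dots}2^{-n}\delta_{z_n},\qquad
\nu_o=\frac32\sum_{n=1,3,\dots}2^{-n}\delta_{z_n}.$$
Their masses are $1/2$ and $1$. Their integrals of $p-2$ are $1/10$ and $2/5$.

**Lemma 8.** Let $\xi$ and $\xi'$ be finite nonnegative measures on $\{2,z_0,z_2,\dots\}$ and $\{2,z_1,z_3,\dots\}$ respectively. Then $u_\xi(y_n)=u_{\xi'}(y_n)$ for all $n\ge0$ if and only if
$$\xi=b\delta_2+c\nu_e+a\delta_3,\qquad \xi'=b\delta_2+c\nu_o$$
for some $a,b,c\ge0$.

*Proof.* The function $d=u_\xi-u_{\xi'}$ is affine on $[z_{n+1},z_n]$, and $y_n=\frac45z_{n+1}+\frac15z_n$. So the equalities say that $d(z_{n+1})=-d(z_n)/4$ for all $n$. Equivalently, $d(z_n)=-\frac c5(-\frac14)^n$ for some real $c$.

Such a function has slope $-\frac c2(-\frac12)^n$ on $(z_{n+1},z_n)$. Its slope therefore jumps by $\frac{3c}2(-\frac12)^n$ at $z_n$ for $n\ge1$, and does not jump at $2$. Conversely, these jumps determine $d$ on $[2,3]$, because $d=0$ to the left of $2$. Since $d''=\xi-\xi'$, the claim follows. ∎

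### The lower bound in Theorem 1(3)

An order of type III falls into one of two cases.

* **Case 1.** There is a conflict $\{A,B\}$ and an element $D\succ A$.
* **Case 2.** There are distinct conflicts $\{A,B\}$ and $\{B,D\}$ with $A,B,D$ maximal.

Choose $C\prec A,B$. In Case 2, also choose $C'\prec B,D$, allowing $C'=C$.

Let $\xi_A=\nu_e+\frac12\delta_3$ and $\xi_B=\nu_o$. These are probability measures with means $13/5$ and $12/5$. Let $\xi_D=\delta_{13/5}$ in Case 1 and $\xi_D=\delta_{12/5}$ in Case 2. Define a feasible profile supported in $[2,3]$ by
$$u_G^*=\max\big(\{u_{\delta_3}\}\cup\{u_{\xi_X}:X\in\{A,B,D\},\ X\succeq G\}\big).$$

Jensen's inequality gives $u_{\xi_D}\le u_{\xi_B}$ in both cases, and $u_{\xi_D}\le u_{\xi_A}$ in Case 1. Hence $\mu_X^*=\xi_X$ for $X=A,B,D$, and $u_C^*=\max(u_A^*,u_B^*)$. The following triples are tight:

* $(C,A,y_n)$ and $(C,B,y_n)$ for all $n$, by Lemma 8;
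* in Case 1, $(A,D,3)$, where both utilities are $2/5$;
* in Case 2, $(C',B,3)$ and $(C',D,3)$, where all three utilities are $3/5$.

Apply Corollary 7 with $K=3$, and let $\mu$ be optimal. Then $\mu_D=\xi_D$, and $(\mu_A,\mu_B)$ has the form in Lemma 8. Both measures have mass one, so $b=1-c$ and $a=c/2$. Thus
$$u_A(3)=1-\tfrac35c,\qquad u_B(3)=1-\tfrac25c.$$
Tightness gives $u_A(3)=2/5$ in Case 1 and $u_B(3)=3/5$ in Case 2. Either way $c=1$, so $\mu_B=\nu_o$ has infinite support. By Lemma 4, no finite menu is optimal. ∎

### The lower bound in Theorem 2

Let $\mu_1^*$ be the image of $2\nu_e$ under $p\mapsto p/2$, so that $u_1^*(v/2)=u_{\nu_e}(v)$. Let $\mu_3^*=\nu_o$ and $u_2^*=\max(u_{\nu_e},u_{\nu_o})$. This maximum equals $u_{\nu_o}$ beyond $y_0$, so $\mu_2^*$ is a probability measure on $[2,3]$. The measure $\mu_1^*$ is supported in $[1,3/2]$.

All six nontrivial constraints (1) hold, because
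$$u_1^*(v)\ge(v-2)_+\ge u_2^*(v)=\max\{u_1^*(v/2),u_3^*(v)\},$$
$$u_3^*(v)\ge(v-3)_+\ge(2v/3-2)_+\ge u_2^*(2v/3)\ge u_1^*(v/3).$$
The triples $(2,1,y_n)$ and $(2,3,y_n)$ are tight. Apply Corollary 7 with $K=3$.

For an optimal profile, let $\xi$ be half the image of $\mu_1$ under $p\mapsto2p$, and let $\xi'=\mu_3$. Lemma 8 applies, and the masses give
$$b+c/2+a=1/2,\qquad b+c=1.$$
Hence $a+b/2=0$. So $c=1$ and $\mu_3=\nu_o$, and no finite menu is optimal. ∎

## 6. Upper bounds for types I and II

### Reduction to two measures

This step uses the recursion of [FGKK]. Let $W$ be upper semicontinuous on $[0,H]$, with $0\le W(p)\le Lp$ for some $L$. Define
$$\overline W(p)=\max\Big\{\int W\,d\kappa:\ \kappa\text{ a probability measure on }[0,H]\text{ with mean at most }p\Big\}.$$
Then $\overline W$ is concave and nondecreasing, with $W(p)\le\overline W(p)\le Lp$. Hence $\overline W(p)=\int\min(p,v)\,d\gamma(v)$ for a finite nonnegative measure $\gamma$ on $(0,H]$. For probability measures $\mu$ this gives
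$$\int\overline W\,d\mu=\int(v-u_\mu(v))\,d\gamma(v).\tag{2}$$
Consequently,
$$u_\mu\ge u_\nu\quad\Longrightarrow\quad\int W\,d\mu\le\int\overline W\,d\nu.\tag{3}$$

If $\nu$ is finitely supported, equality in (3) is attained by some $\mu$ with at most twice as many atoms. Replace each atom $p$ by a maximizer $\kappa$ for $\overline W(p)$ with at most two atoms. Jensen's inequality gives $u_\mu\ge u_\nu$.

Now let $P$ have type I or II. For a non-maximal $G$, any two minimal elements of $\{X:X\succ G\}$ form a conflict. So this set either has a least element or is itself a conflict.

For each conflict $\{A,B\}$, introduce an auxiliary node $*$ with $R_*=0$ and $u_*=\max(u_A,u_B)$. Let the *parent* of $G$ be the least element above it, or the corresponding auxiliary node. This gives a forest whose roots are the maximal elements and the auxiliary nodes. A profile is feasible exactly when $u_G\ge u_{\operatorname{parent}(G)}$ for every non-maximal $G$.

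Working from the leaves, define
$$W_G=R_G+\sum_{G'\text{ a child of }G}\overline{W_{G'}}.$$
By (3), revenue is at most $\sum_{X\text{ a root}}\int W_X\,d\mu_X$. If the measures on the maximal elements are finitely supported, this bound is attained, with the number of atoms at most doubling along each edge. An auxiliary root has at most as many atoms as $A$ and $B$ together.

Because conflicts are disjoint, the bound is a sum of independent nonnegative terms. A maximal element $X$ in no conflict contributes $\int W_X\,d\mu_X$, which is maximized by a single atom. This proves Theorem 1(1).

For a conflict $\{A,B\}$, the function $W_*$ has a representation (2) with some measure $\gamma$. The conflict therefore contributes $\Phi(\mu_A,\mu_B)$, where
$$\Phi(\mu,\nu)=\int\big(W_A+\tfrac12W_*\big)d\mu+\int\big(W_B+\tfrac12W_*\big)d\nu-\frac12\int|u_\mu-u_\nu|\,d\gamma.$$
Let $\Phi^*$ be the maximum of $\Phi$ over pairs of probability measures. By homogeneity, $\Phi\le w\Phi^*$ on pairs of common mass $w$. Also
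$$\int v\,d\gamma=W_*(H)\le\Phi(\delta_H,\delta_H)\le\Phi^*.\tag{4}$$

The next proposition gives finiteness in Theorem 1(2). With $k=\lceil\varepsilon^{-1/2}\rceil$, it also gives the upper bound in Theorem 3(2).

**Proposition 9.** The functional $\Phi$ has a finitely supported maximizer. For each integer $k\ge1$, some pair of probability measures with at most $2k+1$ atoms in total has $\Phi\ge(1-k^{-2})\Phi^*$.

*Proof.* We may assume that no pair $(\delta_x,\delta_x)$ is optimal. Let $(\mu,\nu)$ be optimal and write $d=u_\mu-u_\nu$.

**Step 1: the supports are disjoint.** This is a primal version of the common-price observation in [DGSSW].

Suppose both supports contain $x$. For $\eta>0$, choose $\mu'\le\mu$ and $\nu'\le\nu$ of common mass $w>0$, supported within $\eta$ of $x$. Then $|u_{\mu'}-u_{\nu'}|\le2\eta w$. The triangle inequality gives
$$\Phi^*\le\Phi(\mu',\nu')+\Phi(\mu-\mu',\nu-\nu')+2\eta w\,\gamma([0,H]).$$
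Thus $\Phi(\mu'/w,\nu'/w)\ge\Phi^*-2\eta\gamma([0,H])$. Letting $\eta\to0$, upper semicontinuity shows that $(\delta_x,\delta_x)$ is optimal, a contradiction.

**Step 2: a finitely supported optimum exists.** The supports are disjoint compact sets. So $[0,H]$ splits into finitely many intervals, each meeting at most one support. On each of them $d$ is convex or concave. After finitely many further subdivisions, $d$ is also monotone and of one weak sign on each interval $[a,b]$.

Suppose $\nu((a,b))=0$; the other case is symmetric. Replace $\mu|_{(a,b)}$ by any measure on $[a,b]$ with the same mass and first moment. This leaves $d$ unchanged outside $(a,b)$. Inside, its new slopes lie between the old values $d'(a+)$ and $d'(b-)$. So $d$ remains monotone with the same endpoint values, and it keeps its weak sign.

Hence $\Phi$ is an affine integral functional of the replacement. By the two-atom principle, two atoms suffice. Do this on every interval.

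**Step 3: a minimal optimum alternates in sign.** Choose a finitely supported optimal pair with the fewest atoms. Subject to that, minimize the number of atoms at which $d\ne0$. By Step 1, the atoms are distinct points $z_0<\dots<z_n$.

The function $d$ is zero to the left of $z_0$, affine between consecutive atoms, and constant to the right of $z_n$. For $1\le i\le n$, let $T_i$ be the continuous function of this form that equals $d$ at $z_i$ and vanishes at the other atoms. Then $d=\sum_iT_i$.

A *run* is a maximal set of consecutive indices on which $d(z_i)$ is nonzero and alternates in sign. Suppose there are two runs $I$ and $I'$. Put
$$h=c\sum_{i\in I}T_i+c'\sum_{i\in I'}T_i,$$
choosing $(c,c')\ne0$ so that $h''(\operatorname{supp}\mu)=0$. The signed measure $h''$ has total mass zero, so also $h''(\operatorname{supp}\nu)=0$. The pair
$$\big(\mu+t\,h''|_{\operatorname{supp}\mu},\ \ \nu-t\,h''|_{\operatorname{supp}\nu}\big)$$
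has masses one and utility difference $d+th$.

Consider the closed interval of $t$ on which both measures are nonnegative and $1+tc,\,1+tc'\ge0$. It contains $0$ in its interior and has a finite endpoint. On this interval,
$$|d+th|=\operatorname{sgn}(d)\,(d+th)\quad\text{everywhere},$$
because neighbouring atoms at which $d$ has opposite signs are scaled by the same nonnegative factor. So $\Phi$ is affine in $t$, and by optimality it is constant. At a finite endpoint, either an atom disappears or the difference vanishes on a run. Both contradict minimality.

There is therefore exactly one run. Since $d$ has kinks at $z_0$ and $z_n$, this run is $\{1,\dots,n-1\}$ or $\{1,\dots,n\}$.

**Step 4: cutting into short windows.** By symmetry, assume $d(z_1)>0$. Every $T_i''$ is then nonnegative at even-indexed atoms and nonpositive at odd-indexed atoms. Write its Jordan decomposition as $\mu^i-\nu^i$, where both parts have mass $w_i$. There is no cancellation in $\sum_iT_i''$, so
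$$\mu=\sum_i\mu^i,\qquad\nu=\sum_i\nu^i,\qquad\sum_iw_i=1.$$
Also $|T_i(v)|\le w_iv$ for $v\ge0$. For $1\le i<n$, put $c_i=\int_{(z_i,z_{i+1})}v\,d\gamma$.

Divide $1,\dots,n-1$ into consecutive groups of $k$ indices, ignoring a final incomplete group. In each group $Q$, the Cauchy–Schwarz inequality gives an index $i$ with
$$w_ic_i\le\Big(\frac1k\sum_{j\in Q}\sqrt{w_jc_j}\Big)^2\le\frac1{k^2}\sum_{j\in Q}c_j.$$
Cut the sequence $1,\dots,n$ just after each selected index. This produces windows $J$ of at most $2k-1$ indices. Each pair $(\mu^J,\nu^J)=\sum_{i\in J}(\mu^i,\nu^i)$ has at most $2k+1$ atoms.

The function $\sum_J|\sum_{i\in J}T_i|-|d|$ vanishes except on the intervals $(z_i,z_{i+1})$ with $i$ selected. There it is at most $2|T_i|$. Using (4),
$$\sum_J\Phi(\mu^J,\nu^J)\ge\Phi^*-\sum_{i\text{ selected}}w_ic_i\ge(1-k^{-2})\Phi^*.$$
The masses of the windows sum to one. So some window, normalized to mass one, achieves the bound. ∎

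## 7. Proof of Theorem 3(1)

Take an optimal profile with distribution functions $F_G$, and let $k=\lceil m^2/\varepsilon\rceil$. For $\theta$ uniform on $[0,1)$, the distribution functions
$$F_G^\theta=\lfloor kF_G+\theta\rfloor/k$$
average to $F_G$ and lie within $1/k$ of it. Fix $\theta$ for which this possibly infeasible profile has $\operatorname{Rev}\ge\mathrm{OPT}$.

Let $h_G$ be the largest size of a chain strictly above $G$. On $[0,H]$, set
$$\widetilde F_G=\min\{1,F_G^\theta+2h_G/k\}.$$
Each corresponding measure has at most $k$ atoms.

To check feasibility, let $G\prec G'$ and $c=(2h_{G'}+1)/k$. Then
$$\widetilde F_G\ge\min(1,F_G+c),\qquad \widetilde F_{G'}\le\min(1,F_{G'}+c).$$
For every item $X$, monotonicity of $F_X$ gives
$$\int_0^v\min(1,F_X+c)=\min_{0\le w\le v}\{u_X(w)+cw+v-w\}.$$
The right side is monotone in $u_X$. Since $u_G\ge u_{G'}$, we get $\int_0^v\widetilde F_G\ge\int_0^v\widetilde F_{G'}$, as required.

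Passing from $F_G^\theta$ to $\widetilde F_G$ moves mass at most $2h_G/k$ to price zero. Also $R_G\le\mathrm{OPT}$, because a common price for all items is feasible. The revenue loss is therefore at most
$$\sum_G\frac{2h_G}{k}\,\mathrm{OPT}\le\frac{m(m-1)}k\,\mathrm{OPT}\le\varepsilon\,\mathrm{OPT}.\qquad∎$$

## 8. Lower bounds for approximation

Let $P_r$ have *top elements* $A_1,B_1,\dots,A_r,B_r$, together with elements
$$C_j\prec A_j,B_j\quad(1\le j\le r),\qquad C_j'\prec B_j,B_{j+1}\quad(1\le j<r),$$
and no other relations.

**Proposition 10.** If $P$ contains $P_r$ as an induced subposet, then $N_P(\varepsilon)=\Omega(\varepsilon^{-1+2^{-r}})$.

Every order with a conflict contains $P_1$. So this proposition completes Theorem 3 and gives the unboundedness in Theorem 1(2).

The construction has $r$ levels. Each level forces its price measure to be nearly uniform on a grid, and passes this uniformity to a finer grid at the next level.

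*Proof.* Implied constants depend only on $P$. Fix $0<\varepsilon\le1/2$ and an integer $t\ge2$, to be chosen later. For $0\le j\le r$, let $M_j=t^{\,2^r-2^{r-j}}$. Then
$$M_0=1,\qquad M_{j-1}\mid M_j,\qquad M_j^2/M_{j-1}=t^{2^r}.$$

**The instance.** Put $K=\varepsilon^{-2M_r}$. The *nodes* of level $j\ge1$ are
$$z_{j,i}=K^{i/(2M_j)},\qquad0\le i\le2M_j.$$
Consecutive nodes have ratio at least $1/\varepsilon$. Let $Z_{A_j}$ consist of the even-indexed nodes and $Z_{B_j}$ of the odd-indexed nodes. For all other elements, let $Z_G=[1,K]$.

Level $j$ has the following *tests* $(x;X,Y;C)$, fewer than $3M_j$ in total:

* (a) $(2z_{j,i};A_j,B_j;C_j)$ for $1\le i<2M_j$;
* (b) if $j<r$, $(z_{j,2k};B_j,B_{j+1};C_j')$ for $1\le k\le M_j$.

Let $\theta=1/(48r)$. For each level-$j$ test, put mass $\theta/(M_jx)$ at $x$ in both $\alpha_{CX}$ and $\alpha_{CY}$. Then $\sum\int v\,d\alpha\le6r\theta=1/8$, so Lemma 6 gives an instance. Define
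$$\Psi(\mu)=\sum_{j=1}^r\frac1{M_j}\sum_{\text{level-}j\text{ tests}}\frac{|u_X(x)-u_Y(x)|}{x}.$$
For a feasible profile, $s_{CX}+s_{CY}\ge|u_X-u_Y|$, with equality if $u_C=\max(u_X,u_Y)$. Hence
$$\Delta(\mu)\ge\frac14\sum_G\int\tau_G\,d\mu_G+\theta\Psi(\mu).\tag{5}$$

**Measures on the nodes.** Suppose each top measure $\mu_X$ is supported on $Z_X$, with distribution function $F_X$. Put $\sigma_{j,i}=F_{A_j}(z_{j,i})-F_{B_j}(z_{j,i})$, and
$$V_j=\sum_{i=1}^{2M_j-1}|\sigma_{j,i-1}+\sigma_{j,i}|,\qquad
U_j=\sum_{k=1}^{M_j}|F_{B_j}(z_{j,2k})-F_{B_{j+1}}(z_{j,2k})|,$$
with the convention $U_0=U_r=0$.

We have $u_X(x)/x=\int(1-p/x)_+\,d\mu_X$. In a test (a), this falls short of $\frac12(F_X(z_{j,i-1})+F_X(z_{j,i}))$ by an amount in $[0,\varepsilon]$. In a test (b), the point $x$ is an even-indexed node of both levels, so $u_X(x)/x$ falls short of $F_X(x)$ by an amount in $[0,\varepsilon]$. The same holds for $Y$. Therefore
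$$\Big|\Psi-\sum_{j=1}^r\frac{V_j/2+U_j}{M_j}\Big|\le3r\varepsilon.\tag{6}$$

**A good profile.** Let $\mu_{B_j}^*$ be uniform on $Z_{B_j}$. Let $\mu_{A_j}^*$ put mass $1/(2M_j)$ on each of the two end nodes, and $1/M_j$ on each other even-indexed node. For any other $G$, let $u_G^*$ be the maximum of $u_{\delta_K}$ and the functions $u_X^*$ of the top elements $X\succeq G$.

This profile is feasible. It has $\sigma_{j,i}=(-1)^i/(2M_j)$ for $i<2M_j$, so $V_j=0$. Both distribution functions in the $k$th term of $U_j$ equal $k/M_j$, so $U_j=0$. By (6),
$$\Delta(\mu^*)=\theta\Psi(\mu^*)\le\varepsilon.$$

**Every good profile has many atoms.** Suppose a mechanism of menu size $N$ is $(1-\varepsilon)$-optimal, and let $\mu$ be its profile. Then $m-\Delta(\mu)\ge(1-\varepsilon)(m-\varepsilon)$, so $\Delta(\mu)\le(m+1)\varepsilon$.

Move every atom of each top measure $\mu_X$ to a logarithmically nearest point of $Z_X$, moving an atom at $0$ to any point of $Z_X$. This does not increase the number of atoms. The function $(1-p/x)_+$ takes values in $[0,1]$ and is 1-Lipschitz in $\log p$. So each $u_X(x)/x$ changes by at most $\int\tau_X\,d\mu_X$.

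By (5), the rounded measures have $\Psi=O(\varepsilon)$. We do not need them to be feasible. By (6), they satisfy
$$V_j=O(\varepsilon M_j),\qquad U_j=O(\varepsilon M_j).\tag{7}$$

Let $b_{j,k}$ be the rounded mass of $B_j$ at $z_{j,2k-1}$, and put
$$e_j=\sum_{k=1}^{M_j}|b_{j,k}-1/M_j|.$$
Set $b_{0,1}=1$ and $e_0=0$. Suppressing $j$, we have $b_k=\sigma_{2k-2}-\sigma_{2k-1}$, and hence
$$b_{k+1}-b_k=-(\sigma_{2k-2}+\sigma_{2k-1})+2(\sigma_{2k-1}+\sigma_{2k})-(\sigma_{2k}+\sigma_{2k+1}).$$
Thus $\sum_{k<M_j}|b_{j,k+1}-b_{j,k}|\le2V_j$.

Divide $b_{j,1},\dots,b_{j,M_j}$ into $M_{j-1}$ consecutive blocks of length $L=M_j/M_{j-1}$, with block sums $\beta_k$. Replacing each entry by its block average changes the sequence by at most $2LV_j$ in $\ell^1$. Taking differences of partial sums gives $\sum_k|\beta_k-b_{j-1,k}|\le2U_{j-1}$. With (7), we obtain
$$e_j\le e_{j-1}+2U_{j-1}+2LV_j\le e_{j-1}+O(\varepsilon t^{2^r}).$$

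So $e_r\le c_P\,\varepsilon t^{2^r}$ for a constant $c_P$ independent of $t$ and $\varepsilon$. Choose $t=\lfloor(2c_P\varepsilon)^{-1/2^r}\rfloor$, which is at least $2$ for small $\varepsilon$. Then $e_r\le1/2$, so at least half of the masses $b_{r,k}$ are nonzero. By Lemma 4,
$$N+1\ge M_r/2=t^{2^r-1}/2=\Omega(\varepsilon^{-1+2^{-r}}).\qquad∎$$

**Scope.** The instances in this section have a ratio of largest to smallest value that grows with $1/\varepsilon$. Theorem 3 leaves open the exact approximation exponent of an individual order of type III, which lies in $[1/2,1]$.
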